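\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\vv}{\mathrm{v}}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\wAss}{wAss}
\DeclareMathOperator{\spc}{sp}

\begin{document}

\title{On Berkovich's description of the Shilov boundary:\\ exact criteria and integral maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
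\maketitle

\begin{abstract}
Dine gave six sufficient conditions for the Shilov boundary of a uniform Tate ring $\cA$ to be described by the generic points of its reduction. We give necessary and sufficient algebraic conditions, valid for every uniform Tate ring, both for this description and for its strong form. Coherence of $\cA^\circ$ alone implies the strong form, and the description holds whenever a ring of definition is integral over a Noetherian ring. We prove that an integral ring map preserves the strong form after every base change if and only if it is universally going-down. We also answer affirmatively Dine's two questions on integral extensions of normal domains.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\cA$ be a uniform Tate ring with pseudo-uniformizer $\varpi$ and spectral seminorm $|\cdot|$, and put $A=\cA^\circ$. Write $\cM(\cA)$ for its Berkovich spectrum, $\cS(\cA)$ for its Shilov boundary, and $\Min_A(\varpi)$ for the space of primes of $A$ minimal over $\varpi$. The specialization map sends $x\in\Spa(\cA,A)$ to its center $\spc(x)=\{f\in A\mid x(f)<1\}$.

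\begin{mydef}[Dine \cite{Dine}]
The ring $\cA$ satisfies \emph{Berkovich's description} if the fiber of $\spc$ over each $\fp\in\Min_A(\varpi)$ is a single point, of rank one, and $\cS(\cA)$ is the closure of the set of these points in $\cM(\cA)$. It satisfies the \emph{strong description} if this set is moreover closed.
\end{mydef}

Strictly affinoid algebras have this property by \cite[Prop.~2.4.4]{Ber} and \cite[Prop.~2.2]{BH}. Bhatt and Hansen remark there that they know no broader class with the same behavior. Temkin \cite[Prop.~3.3]{Tem} proved a graded variant for non-strict affinoid algebras. Consider the condition
\begin{quote}
$(\ast)$ if $|f|\neq0$, then $|f|^n=|c|$ for some $n\geq1$ and some unit $c$ which is multiplicative for $|\cdot|$.
\end{quote}
The main result of \cite{Dine}, Theorem~1.11, establishes Berkovich's description for reduced $\cA$ in six cases:
\begin{enumerate}[(D1)]
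\item $A$ is integral over a reduced Noetherian ring with the same total ring of fractions;
\item $\cA$ is normal, and $A$ is integral and torsion-free over a Noetherian domain;
\item $(\ast)$ holds and $\Min_A(\varpi)$ is a point;
\item $(\ast)$ holds, $\Min_A(\varpi)$ is finite, and $A$ is coherent;
\item $(\ast)$ holds, $\Min_A(\varpi)$ is finite, and $A$ is integral and torsion-free over $\cA'^\circ$ for a normal Tate domain $\cA'$ satisfying the description;
\item $A$ is integral and flat over $\cA'^\circ$, with $\cA'$ as in (D5) and $\Min_{\cA'^\circ}(\varpi)$ finite.
\end{enumerate}
The strong description is obtained there except in case (D6). We replace this list by equivalences.

\subsection{First main theorem: Exact criteria}

For $f\in\cA$ define ideals of $A$ by
\[
C_f=\{g\in A\mid gf\in A\},\qquad I_f=C_f+fC_f .
\]
Both contain a power of $\varpi$. Colons are taken in $\cA$. As in \cite[\S5]{Dine}, put $J_\vv=A:(A:J)$, and let $I_{\mathrm t}$ be the union of the $J_\vv$ over the finitely generated ideals $J\subseteq I$.

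\begin{thm}\label{criteria}
Let $\cA$ be any uniform Tate ring.
\begin{enumerate}[(1)]
\item $\cA$ satisfies Berkovich's description if and only if no $I_f$ lies in a member of $\Min_A(\varpi)$, while every $C_f$ with $f\notin A$ does.
\item $\cA$ satisfies the strong description if and only if $\varpi\in I_{\mathrm t}$ for every $f\in\cA$ and every ideal $I$ of $A$ with $\sqrt I=\sqrt{I_f}$.
\end{enumerate}
\end{thm}

The earlier characterization \cite[Thm.~1.9]{Dine} requires $\Min_A(\varpi)$ to be finite, and it fails in general (Example~\ref{ex:linf}).

\subsection{Second main theorem: Coherence and finiteness}

The ring $A$ is \emph{$\varpi$-v-coherent} if each $C_f$ equals $J_\vv$ for a finitely generated $J\subseteq C_f$. This holds if $A$ is coherent. It is \emph{$\varpi$-Shilov} if the $\varpi$-adic completion of $A_\fp$ is a valuation ring, of any rank, for each weakly associated prime $\fp$ of $\varpi$. Both notions are from \cite{Dine}.

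\begin{thm}\label{classes}
Let $\cA$ be a uniform Tate ring.
\begin{enumerate}[(1)]
\item If $A$ is $\varpi$-v-coherent, then $\cA$ satisfies the strong description. If $A$ is $\varpi$-Shilov, then $\cA$ satisfies Berkovich's description.
\item If $\Min_A(\varpi)$ is quasi-compact, then Berkovich's description, the strong description and $\varpi$-v-coherence are equivalent.
\item If $\Min_A(\varpi)$ is finite, they are also equivalent to the following consequence of $(\ast)$:
\begin{quote}
$(\dagger)$ if $|f|\neq0$, there is $g\in\cA$ with $|fg|=|f|\,|g|=1$.
\end{quote}
\end{enumerate}
\end{thm}

Thus the hypotheses of (D4) split into two sets, each sufficient alone: coherence, and finiteness together with $(\ast)$. The second set also covers (D3) and (D5). Condition $(\ast)$ alone is not sufficient, even if $\Min_A(\varpi)$ is compact (Example~\ref{ex:tails}).

\subsection{Third main theorem: Integral maps}

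An integral $\cA$-algebra $\cB$ is always given the topology for which the integral closure of the image of $A$ is a ring of definition. We write $\pi\colon\cM(\cB)\to\cM(\cA)$ for restriction. A ring map $R\to R'$ is \emph{universally going-down} if $V\to V\otimes_RR'$ satisfies going down for every $R$-algebra $V$. Flat maps are examples.

\begin{thm}\label{ugd}
Let $R\to R'$ be an integral ring map. In (2)--(5), $\cA$ ranges over the uniform Tate rings with a ring map $R\to\cA$, and $\cB=\cA\otimes_RR'$. The following are equivalent.
\begin{enumerate}[(1)]
\item $R\to R'$ is universally going-down.
\item We always have $\pi(\cS(\cB))\subseteq\cS(\cA)$.
\item Whenever $\cA$ satisfies the strong description, so does $\cB$.
\item Whenever $\cA^\circ$ is $\varpi$-v-coherent, so is $\cB^\circ$.
\item Whenever $\cA$ satisfies the strong description, $\cB$ satisfies Berkovich's description.
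\end{enumerate}
\end{thm}

Taking $R=\cA$ and using Theorem~\ref{classes}(2), we get the strong description in case (D6). Moreover, the base need not be normal or a domain, and flatness is only needed after inverting $\varpi$.

Over a normal or Noetherian base more is true. Recall from \cite[\S6]{Dine} that $A/\varpi$ satisfies S1 if every weakly associated prime of $\varpi$ is minimal over $\varpi$. If moreover $\widehat{A_\fp}$ (respectively, $A_\fp$) is a rank one valuation ring for all $\fp\in\Min_A(\varpi)$, then $A$ is \emph{strongly $\varpi$-Shilov} (respectively, \emph{strongly $\varpi$-Krull}).

\begin{thm}\label{normal}
\begin{enumerate}[(1)]
\item Let $\cA$ be a uniform Tate ring which is a normal domain, and let $\cB$ be a torsion-free integral extension. Then $\cB$ satisfies Berkovich's description (respectively, the strong description) if and only if $\cA$ does.
\item Let $A\subseteq B$ be an integral extension of domains with $A$ normal, and let $\varpi\in A$ be a non-zero non-unit such that $B$ is integrally closed in $B[\varpi^{-1}]$. Then $B/\varpi$ satisfies S1 if and only if $A/\varpi$ does. If $A$ is strongly $\varpi$-Shilov or strongly $\varpi$-Krull, then so is $B$.
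\end{enumerate}
\end{thm}

Part (1) removes the finiteness hypothesis from \cite[Thm.~1.14]{Dine}. Part (2) answers the two questions at the end of \cite[\S8]{Dine}.

\begin{thm}\label{noeth}
Let $A_0$ be a Noetherian ring with an element $\varpi$, or a ring $K^\circ\langle T_1,\dots,T_d\rangle$ for a nonarchimedean field $K$ with pseudo-uniformizer $\varpi$. Let $\cB$ be a uniform Tate ring with pseudo-uniformizer $\varpi$ having a ring of definition which is an integral $A_0$-algebra. Then $\cB$ satisfies Berkovich's description. If $A_0$ is a Noetherian domain and $\cB$ is torsion-free over it, then $\cB$ satisfies the strong description.
\end{thm}

This extends (D1) and (D2), with no reducedness or normality assumption.

\subsection{Main ideas behind the proofs}

We measure the failure of $A_\fp$ to be a valuation ring by the ideals $I_f$. The strong description then says that no $I_f$ lies in the center of a Shilov point, and $\varpi$-v-coherence says that a finitely generated subideal already witnesses this. The use of compactness parallels the characterization of Pr\"ufer v-multiplication domains by Finocchiaro and Tartarone \cite{FT}. Lemma~\ref{minprime} and the first step in the finite case adapt arguments of Fang \cite[\S2.2]{Fang}, who compares finite Shilov boundaries with minimal primes over a field with value group $\mathbb R_{>0}$.

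For finite free extensions, and over normal domains, the Shilov boundary is controlled by coefficients of polynomials; see Guennebaud \cite[Ch.~II]{Gue}, \cite[\S8]{Dine} and, in the complex case, Lindberg \cite{Lin}. A universally going-down map need not provide such a polynomial. Instead we split an integral equation, choose a maximum point at which a minimal set of roots collide, and use going down to produce a local peak function on the base. This contradicts an elementary form of Rossi's local maximum principle \cite{Ros}, which we prove with the Laurent decomposition familiar from Tate's acyclicity theorem.

\subsection{Outline of the paper}

Section~\ref{s:val} studies the ideals $I_f$. Theorems~\ref{criteria}, \ref{classes} and \ref{ugd} are proved in Sections~\ref{s:crit}, \ref{s:coh} and \ref{s:ugd}, respectively, and Theorems~\ref{normal} and \ref{noeth} in Section~\ref{s:normal}. Section~\ref{s:ex} shows that the remaining hypotheses cannot be dropped.

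\subsection{Notation and terminology}

Tate rings need not be complete, Hausdorff or reduced. The space $\cM(\cA)$ consists of the nonarchimedean multiplicative seminorms $v$ which satisfy $v(\varpi)=\frac12$ and are at most $1$ on a ring of definition. Put $|f|_E=\sup_{v\in E}v(f)$, with $|f|_\emptyset=0$. We use the following standard facts.

The space $\cM(\cA)$ is compact Hausdorff, $|f|=|f|_{\cM(\cA)}$, and $f$ is topologically nilpotent if and only if $|f|<1$ \cite[Thms.~1.2.1, 1.3.1]{Ber}. For uniform $\cA$, the closed and open unit balls are $A$ and $\sqrt{\varpi A}$.

Call $E\subseteq\cM(\cA)$ \emph{norming} if $|f|_E=|f|$ for all $f$. Replacing $f$ by $f^n\varpi^m$ shows that it suffices to check $|f|_E\le1\Rightarrow|f|\le1$, or $|f|_E<1\Rightarrow|f|<1$. There is a smallest closed norming set, namely $\cS(\cA)$ (\cite{Gue,EM}; see \cite[\S2]{Dine}).

An integral $\cA$-algebra $\cB$ is uniform, since its ring of definition contains $\varpi\cB^\circ$. Its spectrum consists of all multiplicative seminorms restricting to a point of $\cM(\cA)$. Every prime of $\cB$ over $\ker v$ is the kernel of an extension of $v$. In particular, if $\cA\to\cB$ is injective, then it is isometric and $\pi$ is surjective.

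\section{Valuative prime ideals}\label{s:val}

In Definition~\ref{val} and the next two lemmas, $A$ is any ring in which $\varpi$ is a non-zero-divisor and which is integrally closed in $\cA=A[\varpi^{-1}]$. Put $\cA_\fp=A_\fp[\varpi^{-1}]$.

\begin{mydef}\label{val}
A prime $\fp\ni\varpi$ of $A$ is \emph{valuative} if $I_f\not\subseteq\fp$ for all $f\in\cA$.
\end{mydef}

Clearing denominators shows that $\fp$ is valuative if and only if every element of $\cA_\fp$ lies in $A_\fp$ or is the inverse of an element of $A_\fp$. By \cite[\S4]{Dine}, this means that $\widehat{A_\fp}$ is a valuation ring. The next lemma is a form of the classical $u,u^{-1}$-lemma.

\begin{lemma}\label{kron}
If $f\in\cA$ satisfies $b_0f^n+\dots+b_n=0$ with $b_k\in A$, then all $b_k$ lie in $I_f$.
\end{lemma}

\begin{proof}
Put $c_0=b_0$ and $c_k=c_{k-1}f+b_k$, so that $c_n=0$. Suppose $k<n$ and $c_k\in A$. The relation $c_kf^{n-k}+b_{k+1}f^{n-k-1}+\dots+b_n=0$ shows that $c_kf$ is integral over $A$. Hence $c_kf$ and $c_{k+1}$ lie in $A$. By induction all $c_k$ lie in $C_f$, and $b_k=c_k-fc_{k-1}\in I_f$.
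\end{proof}

\begin{lemma}[cf.\ {\cite[Prop.~8.1]{Dine}}]\label{ascent}
Let $A\to B$ be a map of such rings with $\cA\to\cB$ integral, and let $\fp\ni\varpi$ be a prime of $A$. If $\fp$ is valuative, so is every prime of $B$ over $\fp$. The converse holds if $A\to B$ is injective and integral.
\end{lemma}

\begin{proof}
Let $\fp$ be valuative, and let $y\in\cB$ satisfy a monic equation with coefficients $1,a_1,\dots,a_n\in\cA$. The $A_\fp$-submodule of $\cA_\fp$ they generate is generated by one of them, which is a unit of $\cA_\fp$. This follows by induction, comparing $a_k$ with the previous generator. Dividing by it and clearing denominators gives an equation for $y$ with coefficients in $A$, not all in $\fp$. Apply Lemma~\ref{kron} in $B$.

Conversely, suppose $I_f\subseteq\fp$ with $f\in\cA$. Lemma~\ref{kron} gives $A[f]/\fp A[f]=(A/\fp)[X]$. Choose a prime $\mathfrak Q$ of $B[f]$ over $\fp A[f]$ and put $\fq=\mathfrak Q\cap B$. Modulo $\mathfrak Q$, the element $f$ is transcendental over $A/\fp$, hence over $B/\fq$. So $g,gf\in B$ forces $g,gf\in\fq$, and $\fq$ is not valuative.
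\end{proof}

Now let $\cA$ be uniform and $A=\cA^\circ$. Call $v\in\cM(\cA)$ \emph{essential} if $\spc(v)$ is valuative.

\begin{lemma}\label{minprime}
Every $\fp\in\Min_A(\varpi)$ is the center of a point of $\cS(\cA)$.
\end{lemma}

\begin{proof}
Each $s\in A\setminus\fp$ has $|s|=1$, so the closed set $\{v\in\cS(\cA)\mid v(s)=1\}$ is non-empty. These sets are stable under finite intersections, since $A\setminus\fp$ is multiplicative. A point in all of them has center contained in $\fp$, hence equal to $\fp$.
\end{proof}

\begin{lemma}[cf.\ {\cite[Prop.~2.2]{BH}}, {\cite[\S6]{Dine}}]\label{ess}
A point $v$ with center $\fp$ is essential if and only if $\fp\in\Min_A(\varpi)$ and $v$ is the only point of $\Spa(\cA,A)$ with center $\fp$. In this case $v\in\cS(\cA)$, and $v(f)\le1$ if and only if $C_f\not\subseteq\fp$.
\end{lemma}

\begin{proof}
Let $\fp$ be valuative, and extend a point $x$ with center $\fp$ to $\cA_\fp$. Elements outside $A_\fp$ are inverses of elements of $\fp A_\fp$, so $A_\fp=\{x\le1\}$. Hence $x(g)=0$ if and only if $g\in\bigcap_n\varpi^nA_\fp$. Any other $g$ is a unit of $\cA_\fp$, and $x(f)\le x(g)$ if and only if $f/g\in A_\fp$. Thus $x=v$. For $g\in\fp$ we have $v(g^n/\varpi)\le1$ for large $n$, so $\fp$ is minimal over $\varpi$. Lemma~\ref{minprime} gives $v\in\cS(\cA)$.

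Conversely, the assumptions imply $\Spa(\cA_\fp,A_\fp)=\{v\}$. An open integrally closed subring is cut out by the continuous valuations bounded by $1$ on it \cite[Lemma~3.3(i)]{Hub}, so $A_\fp=\{v\le1\}$. Let $v(f)>1$. If $f$ were not a unit of $\cA_\fp$, the image of $A_\fp$ in $\cA_\fp/(f)$ would be a local ring with $\varpi$ in its maximal ideal. This would give a point of the spectrum killing $f$, which is impossible. So $f^{-1}$ exists and lies in $A_\fp$.
\end{proof}

\section{Characterizing Berkovich's description}\label{s:crit}

We may assume $\cM(\cA)\neq\emptyset$, since otherwise $A=\cA$ and all assertions are trivial.

\begin{prop}\label{geom}
Berkovich's description holds if and only if every member of $\Min_A(\varpi)$ is valuative and the essential points form a norming set. The strong description holds if and only if every point of $\cS(\cA)$ is essential.
\end{prop}

\begin{proof}
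By Lemmas~\ref{minprime} and \ref{ess}, the condition on fibers says that all minimal primes are valuative. The points over them are then exactly the essential points. These lie in $\cS(\cA)$, so they are dense in it if and only if they are norming. If all Shilov points are essential, then all minimal primes are valuative by Lemma~\ref{minprime}. Both assertions follow.
\end{proof}

For a finitely generated ideal $J\subseteq A$ put $v(J)=\max_{s\in J}v(s)$. This maximum can be taken over generators, so it is continuous in $v$. Put $\mu(J)=\min_{v\in\cS(\cA)}v(J)$.

\begin{lemma}\label{mu}
If $\mu(J)\geq\frac12$, then $\varpi\in J_\vv$. If $\mu(J)<\frac14$, then $\varpi\notin J_\vv$. Finally, $A:J=A$ if and only if $\mu(J)=1$.
\end{lemma}

\begin{proof}
If $xJ\subseteq A$, then $|x|\,\mu(J)\le1$. This proves the first assertion, and shows that $\mu(J)=1$ implies $A:J=A$.

If $\mu(J)<\frac14$, the open set $U=\{u\mid u(J)<\frac14\}$ meets $\cS(\cA)$, so its complement $U^c$ is not norming. Choose $x$ with $|x|_{U^c}<|x|$. Replacing $x$ by some $x^n\varpi^m$, we arrange $2<|x|\le4$ and $|x|_{U^c}\le1$. Then $xJ\subseteq A$ but $\varpi x\notin A$, so $\varpi\notin J_\vv$.

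If $A:J=A$, then $A:J^k=A$ for all $k$. Hence $\mu(J)^k=\mu(J^k)\geq\frac14$ for all $k$, and $\mu(J)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criteria}]
(1) The first condition says that all minimal primes are valuative. Given this, the second says that each $f\notin A$ has $v(f)>1$ at an essential point, by Lemma~\ref{ess}. Apply Proposition~\ref{geom}.

(2) Suppose that all Shilov points are essential and $\sqrt I=\sqrt{I_f}$. For each $v\in\cS(\cA)$ there is $s\in I$ with $v(s)=1$. By compactness, $I$ contains a finitely generated $J$ with $\mu(J)\geq\frac12$. So $\varpi\in I_{\mathrm t}$.

Conversely, suppose $I_f\subseteq\spc(v)$ for some $v\in\cS(\cA)$. The ideal $I=\{s\in I_f\mid v(s)<\frac14\}$ has the same radical as $I_f$. Each finitely generated $J\subseteq I$ has $\mu(J)<\frac14$, so $\varpi\notin I_{\mathrm t}$.
\end{proof}

\section{Coherence and finiteness}\label{s:coh}

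Call an ideal $J$ \emph{dense} if it is finitely generated and $\mu(J)=1$.

\begin{lemma}\label{dense}
The following are equivalent:
\begin{enumerate}[(a)]
\item $A$ is $\varpi$-v-coherent;
\item each $I_f$ contains a dense ideal;
\item every prime containing $\varpi$ and no dense ideal is valuative.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence of (a) and (b) is a variant of a result in \cite[\S7]{Dine}. Put $F=A+Af$, so that $C_f=A:F$ and $I_f=C_fF$.

Assume $C_f=J_\vv$ with $J$ finitely generated. If $xJF\subseteq A$, then $xF\subseteq A:J=A:C_f$, so $xC_f\subseteq C_f$. As $C_f$ contains a power of $\varpi$, the element $x$ is power-bounded. Hence $A:JF=A$, and $JF$ is dense.

Assume (b). Then $A:JF=A$ for a finitely generated $J\subseteq C_f$. If $xJ\subseteq A$, then $xC_f\cdot JF\subseteq A$, so $xC_f\subseteq A$. Thus $A:J=A:C_f$ and $J_\vv=(C_f)_\vv=C_f$.

Clearly (b) implies (c). Dense ideals are finitely generated and stable under products. So an ideal containing none of them lies in a prime containing none of them, by Zorn's lemma. Hence (c) implies (b).
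\end{proof}

\begin{proof}[Proof of Theorem~\ref{classes}]
(1) The center of a Shilov point contains no dense ideal. So the first assertion follows from Lemma~\ref{dense} and Proposition~\ref{geom}.

For the second, note that $A/\varpi^n$ contains $A/\varpi$ and is an iterated extension of copies of it. They therefore have the same weakly associated primes \cite[Tag 0548]{Stacks}, and
\begin{equation}\label{wass}
\wAss_A(\varpi)=\{\text{primes minimal over $C_f$ for some $f\in\cA$}\}.
\end{equation}
If $A$ is $\varpi$-Shilov, all these primes are valuative, including the minimal primes of $\varpi$. Let $f\notin A$. Then $h=\varpi f^n\notin A$ for large $n$. If $\fq$ is minimal over $C_h$, then $h^{-1}\in A_\fq$. An essential point $v$ centered at a minimal prime inside $\fq$ has $v(h)\geq1$, so $v(f)>1$. Hence the essential points are norming.

(2) Assume Berkovich's description. By quasi-compactness, $I_f$ contains a finitely generated ideal $J$ lying in no member of $\Min_A(\varpi)$. Then $v(J)=1$ at all essential points, hence on their closure $\cS(\cA)$. So $A$ is $\varpi$-v-coherent. The other implications follow from (1).

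(3) If $|f|^n=|c|$ as in $(\ast)$, then $g=f^{n-1}c^{-1}$ satisfies $(\dagger)$. Now let $\fp_1,\dots,\fp_m$ be the minimal primes, and choose $v_j$ with center $\fp_j$. Choose $e\in\bigcap_{j>1}\fp_j\setminus\fp_1$, so that $v_1(e)=1$ and $v_j(e)<1$ for $j>1$.

Assume $(\dagger)$, and take $f,g$ as there. Then $fg\notin\fp_j$ for some $j$, which forces $v_j(f)=|f|$. So $\{v_1,\dots,v_m\}$ is a closed norming set. By symmetry it suffices to show that $\fp_1$ is valuative. Let $f\in\cA$. If $v_1(f)\le1$, then $e^N\in C_f$ for large $N$. If $v_1(f)>1$, take $N$ so large that $f'=e^Nf$ has $v_j(f')<v_1(f')$ for $j>1$. Choose $g$ with $|f'g|=|f'|\,|g|=1$. Then $g\in A$, and $v_j(f'g)<1$ for $j>1$, so $v_1(f'g)=1$. Thus $f\cdot e^Ng\in I_f\setminus\fp_1$.

Conversely, assume Berkovich's description, and let $|f|=v_1(f)\neq0$ after renumbering. Then $f$ is a unit of $\cA_{\fp_1}$, so $fg\in A\setminus\fp_1$ for some $g\in\cA$. For large $N$ we get $|e^Ng|=v_1(g)=|f|^{-1}$ and $|fe^Ng|=1$.
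\end{proof}

\section{Integral maps and going down}\label{s:ugd}

\begin{lemma}\label{transfer}
Let $\cA\to\cB$ be integral with $\pi(\cS(\cB))\subseteq\cS(\cA)$. Then the strong description and $\varpi$-v-coherence pass from $\cA$ to $\cB$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{ascent} and Proposition~\ref{geom}. For the second, dense ideals of $\cA^\circ$ generate dense ideals of $\cB^\circ$. So a prime of $\cB^\circ$ containing no dense ideal contracts to such a prime of $\cA^\circ$. Apply Lemmas~\ref{dense} and \ref{ascent}.
\end{proof}

The main step towards Theorem~\ref{ugd} is the following.

\begin{thm}\label{pullback}
Let $\cA\to\cB$ be integral and universally going-down. If $E\subseteq\cM(\cA)$ is closed and norming, then so is $\pi^{-1}(E)$.
\end{thm}

We first prove two lemmas.

\begin{lemma}\label{rossi}
Let $\cA$ be a Tate ring, $E$ a closed norming set, and $g_1,\dots,g_m\in\cA$. Put
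\[
\Omega=\{u\in\cM(\cA)\mid\max_ju(g_j)\le1\},\qquad\partial\Omega=\{u\in\cM(\cA)\mid\max_ju(g_j)=1\}.
\]
Then $|h|_\Omega=|h|_{(E\cap\Omega)\cup\partial\Omega}$ for all $h\in\cA$.
\end{lemma}

\begin{proof}
Let $A_0\ni\varpi$ be a ring of definition. The set $\{u(g_1)\le1\}$ is the spectrum of $\cA$ with ring of definition $A_0[g_1]$. By induction we may therefore assume $m=1$. Write $g=g_1$, and suppose $u(h)<1$ on $(E\cap\Omega)\cup\partial\Omega$.

The ring $\cA[g^{-1}]$, with ring of definition $A_0[g,g^{-1}]$, has spectrum $\partial\Omega$. So $h$ is topologically nilpotent in it, and
\[
h^N=\varpi p(g)+\varpi q(g^{-1})
\]
for some $N\geq1$ and $p,q\in A_0[X]$. Put $a=h^N-\varpi p(g)\in\cA$. If $u(g)\geq1$, then $u(a)\le\frac12$. If $u\in E\cap\Omega$, then $u(a)<1$. Hence $|a|=|a|_E<1$, and $|h|_\Omega^N\le\max(|a|,\frac12)<1$. The lemma follows by scaling.
\end{proof}

\begin{lemma}\label{lex}
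Let $C\subseteq\cM(\cA)$ be compact, and let $v(fg)\neq0$. Suppose each $u\in C$ satisfies one of the following: $u(f)<v(f)$; or $u(f)=v(f)$ and $u(g)<v(g)$; or $u(g)=0$. Then for large $N$ we have $u(f^Ng)<v(f^Ng)$ for all $u\in C$.
\end{lemma}

\begin{proof}
On the compact set $\{u\in C\mid u(g)\geq v(g)\}$ the first alternative holds, hence holds uniformly. On the rest of $C$ the inequality holds for every $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pullback}]
Suppose that $y\in\cB$ satisfies $|y|_{\pi^{-1}(E)}<M:=|y|$.

\emph{Step 1: splitting an equation.} Let $\cA'$ be a finite free extension of $\cA$. If $z\in\cA'$ has characteristic polynomial $X^r+a_1X^{r-1}+\dots+a_r$, then for $v\in\cM(\cA)$
\begin{equation}\label{roots}
\max_{w|v}w(z)=\max_iv(a_i)^{1/i},
\end{equation}
since both sides equal the largest absolute value of a root at $v$. So the preimage of $E$ is norming for $\cA'$. Also, $\cM(\cB\otimes_\cA\cA')\to\cM(\cB)$ is surjective. We may therefore base change to a splitting algebra of a monic equation for $y$, and assume
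\[
\textstyle\prod_{k=1}^n(y-\alpha_k)=0,\qquad\alpha_k\in\cA .
\]
The map $\cA\to\cB$ still satisfies going down.

\emph{Step 2: choosing a point.} For $w\in\cM(\cB)$ let $J(w)=\{k\mid w(y-\alpha_k)=0\}$, a non-empty set. Among the points with $w(y)=M$, choose $w_0$ such that $J=J(w_0)$ is minimal under inclusion. Fix $i\in J$ and put
\[
v=\pi(w_0),\qquad a=\textstyle\prod_{k\notin J}(\alpha_i-\alpha_k),\qquad L=\max(1,\max_k|\alpha_i-\alpha_k|).
\]
Then $v(\alpha_i)=M$ and $v(a)\neq0$. Choose $\delta=2^{-m}<M$ with $\delta L^n<v(a)$. Let $\Omega$ and $\partial\Omega$ be the sets of Lemma~\ref{rossi} for the elements $\varpi^{-m}(\alpha_j-\alpha_i)$, $j\in J$. Put $C=(E\cap\Omega)\cup\partial\Omega$. We have $v\in\Omega$, so it suffices to find an element which is larger at $v$ than at every point of $C$.

The image in $\Spec\cA$ of the zero set of $\prod_{j\in J}(y-\alpha_j)$ is closed, by integrality. Write it as $V(\mathfrak a)$, and put $Z=\{u\in\cM(\cA)\mid\ker u\supseteq\mathfrak a\}$.

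\emph{Step 3: peaking on $C\cap Z$.} Let $u\in C\cap Z$. It has an extension $w$ with $w(y-\alpha_j)=0$ for some $j\in J$. Then $w(y-\alpha_i)\le\delta$, so $u(\alpha_i)\le M$.

Suppose $u(\alpha_i)=M$. Then $w(y)=M$, so $u\notin E$, and hence $u\in\partial\Omega$. This rules out $J(w)=J$, which would give $u(\alpha_l-\alpha_i)=0$ for all $l\in J$. By minimality of $J$, there is $k\in J(w)\setminus J$. Now $u(\alpha_i-\alpha_k)=w(\alpha_i-y)\le\delta$, so $u(a)\le\delta L^n<v(a)$.

By Lemma~\ref{lex}, some $h=\alpha_i^Na$ satisfies $u(h)<v(h)$ for all $u\in C\cap Z$.

\emph{Step 4: peaking on $C$.} Put $\mathfrak P=\ker v$, and let $\mathfrak P'\subseteq\mathfrak P$ be prime. Going down gives a prime $\mathfrak Q'\subseteq\ker w_0$ over $\mathfrak P'$. It contains some $y-\alpha_k$, and necessarily $k\in J$. Hence $\mathfrak P'\supseteq\mathfrak a$. So every element of $\mathfrak a$ is nilpotent in $\cA_{\mathfrak P}$.

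The compact set $C_1=\{u\in C\mid u(h)\geq v(h)\}$ is disjoint from $Z$. So finitely many elements of $\mathfrak a$ have no common zero on $C_1$. Choose $s\notin\mathfrak P$ annihilating a power of each. Then $s$ vanishes on $C_1$, while $v(s)\neq0$. By Lemma~\ref{lex}, some $h^{N'}s$ is larger at $v$ than at every point of $C$. This contradicts Lemma~\ref{rossi}.
\end{proof}

For the converse we fix an irrational $\alpha>0$. For a ring $D$, let $D[\Lambda]\subseteq D[t^{\pm1},Y]$ be spanned by the monomials $t^aY^n$ with $n\geq0$ and $a\geq\alpha n$. For a field $k$, let $x_\beta$ be the monomial absolute value on $k(t,Y)$ which is trivial on $k$ and has $x_\beta(t)=\frac12$, $x_\beta(Y)=2^\beta$. Then $k[\Lambda]$ is the unit ball of $x_\alpha$ in $k[t^{\pm1},Y]$, and $1$ is its only monomial of absolute value $1$.

\begin{proof}[Proof of Theorem~\ref{ugd}]
Theorem~\ref{pullback} gives (1)$\Rightarrow$(2). Lemma~\ref{transfer} shows that (2) implies (3) and (4), and (3) implies (5). Suppose that (1) fails. We construct $\cA$ with $\cA^\circ$ $\varpi$-v-coherent such that $\cB$ violates Berkovich's description. By Theorem~\ref{classes}(1), this contradicts each of (3)--(5).

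Take an $R$-algebra for which going down fails, and divide by the smaller of the two primes involved. This gives a domain $V$ over $R$ and a minimal prime $\fq$ of $V'=V\otimes_RR'$ lying over a prime $\fp\neq0$. Put $K=\Frac V$ and $k=\Frac(V'/\fq)$. Consider the surjection
\[
\theta\colon K[t^{\pm1},X_1,X_2,\dots]\to K[t^{\pm1},Y],\qquad X_n\mapsto t^{\lceil\alpha n\rceil}Y^n .
\]
It maps $K[t,X_1,X_2,\dots]$ onto $K[\Lambda]$. Define
\[
\cA=\theta^{-1}(V[t^{\pm1},Y]),\qquad A=\cA\cap K[t,X_1,X_2,\dots],\qquad\varpi=t .
\]
Then $\theta(A)=V[\Lambda]$. The ring $A$ is the unit ball of the $t$-adic absolute value on $\cA$. So $\cA$ is uniform, $A/t$ is a domain, and $(\ast)$ holds. By Theorem~\ref{classes}(3), $A$ is $\varpi$-v-coherent.

Since $\ker\theta$ is a $K$-vector space and $\fp\neq0$, we have $\ker\theta\otimes_Vk=0$. Hence $\cA\otimes_Vk=k[t^{\pm1},Y]$. Let $\rho\colon\cB\to k[t^{\pm1},Y]$ be the resulting map, and put $\Sigma=V'\setminus\fq$. As $\fq$ is minimal, the kernel of $\rho$ on $\Sigma^{-1}\cB$ consists of nilpotent elements.

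The seminorms $w=x_\alpha\circ\rho$ and $w'(b)=x_\alpha(\rho(b)|_{Y=0})$ are distinct points of $\cM(\cB)$. In particular, $\rho(\cB^\circ)\subseteq k[\Lambda]$. They have the same center $\mathfrak r$, consisting of the $b\in\cB^\circ$ for which $\rho(b)$ has no constant term. It remains to show that $\mathfrak r$ is minimal over $t$.

Let $b\in\mathfrak r$. Then $\rho(b)^N\in tk[\Lambda]$ for large $N$. The image of $V'$ lies in $\cB^\circ$, and $\theta(A)=V[\Lambda]$. So there are $s\in\Sigma$ and $c\in\cB^\circ$ with $\rho(sb^N-tc)=0$. Then $s'(sb^N-tc)$ is nilpotent for some $s'\in\Sigma$. Since $ss'\notin\mathfrak r$, every prime between $t\cB^\circ$ and $\mathfrak r$ contains $b$. Thus $\mathfrak r$ is a minimal prime of $t$ with two preimages.
\end{proof}

\section{Normal and Noetherian base rings}\label{s:normal}

We use going down for torsion-free integral extensions of a normal domain \cite[Thm.~5]{CS}. Together with incomparability, it shows that a prime of the extension is minimal over $\varpi$ if and only if its contraction is.

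\begin{proof}[Proof of Theorem~\ref{normal}(1)]
The minimal polynomial $P$ of $y\in\cB$ over $\Frac\cA$ lies in $\cA[X]$, and $\cA[y]=\cA[X]/(P)$. Points of $\cM(\cA[y])$ extend to $\cB$, so \eqref{roots} holds for $y$ with the coefficients of $P$. It follows that $\cB^\circ$ is integral over the normal domain $\cA^\circ$. It also follows that $E$ is norming if and only if $\pi^{-1}(E)$ is.

By Lemma~\ref{ascent}, all minimal primes of $\varpi$ in $\cA^\circ$ are valuative if and only if the same holds in $\cB^\circ$. In that case, the essential points of $\cB$ form the preimage of the set of essential points of $\cA$. Since $\pi$ is a continuous surjection of compact Hausdorff spaces, one of these sets is closed if and only if the other is. Apply Proposition~\ref{geom}.
\end{proof}

For part (2) we prove a more precise statement.

\begin{prop}\label{assoc}
In the setting of Theorem~\ref{normal}(2), $\wAss_A(\varpi)$ is the image of $\wAss_B(\varpi)$.
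\end{prop}

\begin{proof}
We use \eqref{wass}, whose proof applies to any ring, and indicate the ring by a superscript. Let $B_1\subseteq B_2$ be an integral extension, with $B_1$ integrally closed in $B_1[\varpi^{-1}]$, and let $y\in B_1[\varpi^{-1}]$. Then $C_y^{B_2}\cap B_1=C_y^{B_1}$. So every prime containing $C_y^{B_1}$ lifts to a prime containing $C_y^{B_2}$, and minimal such primes lift to minimal ones. This proves one inclusion. It also allows us, for the other, to assume that $\Frac B$ is algebraically closed.

Let $\fq$ be minimal over $C_y^B$, and put $\fp=\fq\cap A$. Localizing, we assume that $A$ is local with maximal ideal $\fp$. Let $B_1$ be the integral closure of $A$ in $L=(\Frac A)(y)$. It is semilocal, and $\operatorname{Aut}(\Frac B/L)$ acts transitively on the fibers of $\Spec B\to\Spec B_1$ \cite[Ch.~V, \S2, no.~3]{Bou}. This group preserves $C_y^B$, so $V(C_y^B)$ is the full preimage of $V(C_y^{B_1})$. By going down, the maximal ideal $\fq_1=\fq\cap B_1$ is minimal over $C_y^{B_1}$.

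Choose $u\in\fq_1$ lying in no other maximal ideal of $B_1$. There are $s\in B_1\setminus\fq_1$ and $N$ with $su^N\in C_y^{B_1}$. Put $z=sy$. Then $C_z^{B_1}$ contains $u^N$, and it agrees with $C_y^{B_1}$ after localizing at $\fq_1$. So its radical is $\fq_1$.

Let $X^n+a_1X^{n-1}+\dots+a_n$ be the minimal polynomial of $z$; its coefficients lie in $A[\varpi^{-1}]$. Since $z\notin B_1$, some $a_i$ is not in $A$. For each $g\in\fp$ we have $g^mz\in B_1$ for large $m$, and then $g^{mi}a_i\in A$ by normality. Hence $\fp$ is the radical of $C^A_{a_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}(2)]
The assertion about S1 follows from Proposition~\ref{assoc} and the correspondence of minimal primes. Let $\fq\in\Min_B(\varpi)$ lie over $\fp$. If $\widehat{A_\fp}$ is a valuation ring, so is $\widehat{B_\fq}$ by Lemma~\ref{ascent}, and it has rank one because $\fq$ is minimal. If $A_\fp$ is a rank one valuation ring, then $B_\fp$ is its integral closure in an algebraic field extension. So $B_\fq$ is a rank one valuation ring.
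\end{proof}

\begin{proof}[Proof of Theorem~\ref{noeth}]
Let $B$ be the integral closure of $A_0$ in $\cB$. Write $\cB$ as the filtered union of its finite $A_0[\varpi^{-1}]$-subalgebras $\cB_i$, and give $\cB_i$ the ring of definition $B_i=B\cap\cB_i$. We claim that $B_i=\cB_i^\circ$, that $\Min_{B_i}(\varpi)$ is finite, and that $(\ast)$ holds for $\cB_i$.

In the Noetherian case, $B_i$ is the integral closure in $\cB_i$ of a Noetherian ring. The Rees valuations of $\varpi$ in that ring \cite[Thm.~10.2.2]{SH} give a finite set $E$ of points with values in $2^{\mathbb Q}\cup\{0\}$ such that $B_i=\{|f|_E\le1\}$. So $E$ is norming, and the claim follows using Lemma~\ref{minprime}. In the other case, $\cB_i$ is affinoid and $B_i$ is the unit ball of its supremum seminorm. Its reduction is of finite type over the residue field, and its values lie in $\sqrt{|K^\times|}\cup\{0\}$ \cite[\S\S6.2.1, 6.3.4, 6.3.5]{BGR}.

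By Theorem~\ref{classes}(3), each $\cB_i$ satisfies the strong description. The maps $\cB_i\to\cB$ are isometric, so $B=\cB^\circ$. Extensions of essential points are essential by Lemma~\ref{ascent}. Hence the essential points of $\cB$ are norming.

Let $\fq\in\Min_B(\varpi)$ lie over $\fp\subseteq A_0$. As $\Spec A_0/\varpi$ is a Noetherian space, $\fp=\sqrt{(g_1,\dots,g_m)}$ for some $g_k$. By minimality there are $s\in B\setminus\fq$ and $N$ with $sg_k^N\in\varpi B$ for all $k$. Choose $i$ with $s\in B_i$, so that $sg_k^N\in\varpi B_i$. Every prime of $B_i$ between $\varpi B_i$ and $\fq\cap B_i$ then lies over $\fp$. By incomparability, $\fq\cap B_i$ is minimal over $\varpi$, hence valuative. So $\fq$ is valuative, and Proposition~\ref{geom} gives Berkovich's description.

Finally, let $A_0$ be a Noetherian domain and $\cB\neq0$ torsion-free. The normalization $\overline{A_0}$ is a Krull domain. The valuations $v_j$ at its height one primes containing $\varpi$ are the Rees valuations of $\varpi$ \cite[Thms.~4.10.5, 10.2.2]{SH}. They form the Shilov boundary of $A_0[\varpi^{-1}]$ \cite[Thm.~1.5]{Dine}.

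Suppose $y\in\cB$ has $w(y)\le1$ for all $w$ over the $v_j$. Its minimal polynomial over $\Frac A_0$ has coefficients $a_i\in\overline{A_0}[\varpi^{-1}]$. Each root at $v_j$ is the value of $y$ at such a point $w$, so $v_j(a_i)\le1$ for all $i,j$. Thus $a_i\in\overline{A_0}$ and $y\in B$. The preimage of $\{v_j\}$ is therefore norming, and Lemma~\ref{transfer} applies.
\end{proof}

\section{Examples}\label{s:ex}

In the first two examples, $K$ is an algebraically closed nonarchimedean field with $|\varpi|=\frac12$. We fix $a_n\in K^\times$ such that $|a_n|$ is strictly monotone with limit $1$.

\begin{example}\label{ex:tails}
Let $\cA$ be the ring of sequences $f\in K^{\mathbb N}$ which equal $F(a_n)$ for large $n$, for some $F\in K[T]$ called the tail of $f$. Give it the supremum norm. For large $n$ we have $|F(a_n)|=\|F\|\,|a_n|^d$. Here $\|F\|$ is the Gauss norm, and $d$ is the largest or smallest index attaining it, according as $|a_n|$ decreases or increases.

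(a) \emph{If $|a_n|$ decreases, then $(\ast)$ holds and $\Min_A(\varpi)$ is compact, but Berkovich's description fails.} The supremum is always attained, which gives $(\ast)$. Tails of elements of $A$ lie in $K^\circ+K^{\circ\circ}[T]$. So $A/\sqrt{\varpi A}$ is the ring of eventually constant sequences in the residue field, and all its primes are minimal. The distinct points $f\mapsto|F(b)|$, for $b\in K^\circ$, have the same center.

The ring of eventually constant sequences in $K$ has the same reduction and the same value set. It satisfies the strong description, since all its ideals $C_f$ are principal. So no criterion can be phrased in terms of these two invariants alone.

(b) \emph{If $|a_n|$ increases, the strong description holds but $A$ is not $\varpi$-v-coherent.} The points $f\mapsto|f_n|$ and $\eta\colon f\mapsto\|F\|$ form a closed norming set. The former are essential, as one sees using idempotents. For $\eta$, choose $c\in K$ with $|c|=\max(1,\|F\|)^{-1}$, and let $g$ be the constant sequence $c$ with enough initial terms replaced by $0$. Then $g\in C_f$ and $\max(\eta(g),\eta(gf))=1$, so $\eta$ is essential. However, for $f=(a_n/\varpi)_n$, each $s\in I_f$ has $|s_n|<1$ for large $n$. So $I_f$ contains no dense ideal.
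\end{example}

\begin{example}\label{ex:linf}
\emph{The strong description does not imply S1.} In $\cA=\ell^\infty(K)$ all $C_f$ are principal, so the strong description holds. Let $|a_n|$ decrease and put $f=(a_n)_n$, so that $C_f=f^{-1}A$. Let $N$ be the ideal of finitely supported sequences in $A$. The ideal $C_f+N$ is proper. Inside a maximal ideal containing it, choose a prime $\fq$ minimal over $C_f$. Then $N\subseteq\fq$, since $N$ is generated by idempotents. If $\fq$ were minimal over $\varpi$, we would have $zf^{-m}\in\varpi A$ for some $m$ and some $z\in A\setminus\fq$. Then $\limsup|z_n|\le\frac12$, so $z^2\in\varpi A+N\subseteq\fq$, a contradiction.
\end{example}

In the remaining examples $k$ is a field and $\varpi=t$. We use $\alpha$, $\Lambda$ and $x_\beta$ from Section~\ref{s:ugd}.

\begin{example}
\emph{The strong description can fail in Theorem~\ref{noeth}.} Let $R$ be the ring of pairs $(F,(b_n))\in k[T]\times k^{\mathbb N}$ with $b_n=F(0)$ for large $n$. It is generated over $k[T]$ by idempotents, so $A=R[t]$ is integral over $k[T,t]$. The $t$-adic seminorms attached to the minimal primes $\{b_n=0\}$ of $R$ converge to the one attached to $\{F(0)=0\}$. The latter prime is not minimal.
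\end{example}

\begin{example}
\emph{Normality cannot be omitted from Theorem~\ref{normal}(1), even for finite extensions of domains.} Let $P=k[t,c,X_1,X_2,\dots]$ and $\cB=P[t^{-1}]$. Define $k[t^{\pm1}]$-algebra maps $\theta_0,\theta_1\colon\cB\to k[t^{\pm1},Y]$ by
\[
\theta_1(c)=1,\quad\theta_1(X_n)=t^{\lceil\alpha n\rceil}Y^n,\qquad\theta_0(X_1)=Y,\quad\theta_0(c)=\theta_0(X_n)=0\ \ (n>1).
\]
Let $\cA$ be their equalizer and put $A=\cA\cap P$. This is the unit ball of the $t$-adic absolute value $x$ on $\cA$, so $\cA$ satisfies the strong description.

Put $B=\{F\in P\mid\theta_0F\in k[\Lambda]\}$. Given $F\in B$, choose $G_0,G_1\in P$ with $\theta_iG_i=\theta_1F-\theta_0F$. Then $G=(1-c)G_0+cG_1$ and $F-cG$ lie in $A$. So $B=A+Ac$ is finite over $A$. It is the unit ball of $\max(x,w)$, where $w=x_\alpha\circ\theta_0$, so $\Min_B(t)$ is finite.

For $f=X_1$ we have $x(f)<|f|$. So an element $g$ as in $(\dagger)$ would satisfy $w(fg)=1$. This is impossible, because $Y$ divides $\theta_0(fg)$. Hence $\cB$ violates Berkovich's description.
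\end{example}

\begin{example}
\emph{Berkovich's description itself need not ascend along flat integral maps.} Give $\cC=k[t^{\pm1},Y^{\pm1}]$ the norm $\max(x_0,x_\alpha)$. Its reduction is $k[Y^{-1}]$. The unique minimal prime of $t$ is the center of $x_0$. It is valuative, as one sees by multiplying by elements $t^mY^{-N}$. Since $x_0(Y)<|Y|$, the description fails for $\cC$.

Choose positive rationals $\beta_n$ increasing to $\alpha$. Let $\cA$ be the ring of eventually constant sequences in $\cC$, with norm $\max(\sup_nx_{\beta_n}(f_n),x_0(f_\infty))$. The map $f\mapsto f_\infty$ is the quotient by the coordinate idempotents, so it is flat, and it sends $A$ onto $\cC^\circ$.

A minimal prime of $t$ in $A$ which misses one of these idempotents is the center of some $x_{\beta_n}(f_n)$. It is valuative by Theorem~\ref{classes}(3), applied to the corresponding factor. The only other one is the center of $x_0(f_\infty)$. It is valuative because the local ring there is that of $\cC^\circ$. These points are norming, so $\cA$ satisfies Berkovich's description.
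\end{example}

\end{document}
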